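\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{A counterexample on tensor products of maximal injective subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\tY}{\widetilde{\mathcal Y}}
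\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\maketitle

\begin{abstract}\noindent
Problem 4.5(1) of \cite{Po83}, posed by Popa for II$_1$ factors, has since been studied in the following general form: \emph{If $\cB_1\subseteq\cM_1$ and $\cB_2\subseteq\cM_2$ are maximal injective von Neumann subalgebras, must $\cB_1\ot\cB_2$ be maximal injective in $\cM_1\ot\cM_2$?} We show that the answer is no. In our example $\cB_1$ is an irreducible subfactor of a non-separable II$_\infty$ factor, and $\cB_2$ can be any maximal injective subalgebra whose center is not atomic. In particular, separability cannot be dropped from a theorem of Str\u{a}til\u{a} and Zsid\'o, which settles a question of Fang.
\end{abstract}

\section{Introduction}
By Zorn's lemma, every injective subalgebra of a von Neumann algebra is contained in a maximal one. The first concrete examples in non-injective II$_1$ factors are due to S. Popa \cite{Po83}, who proved that the generator masa of $L(\mathbb F_2)$ is maximal injective. Section 4.5 of that paper lists several problems. The second one, on the central sequences of the hyperfinite II$_1$ factor $\cR$, was solved by I. Chifan and S. Das \cite{CD18}. The first one concerns tensor products. Popa stated it for II$_1$ factors, but the later work \cite{GK96,SZ99,Fa07} deals with arbitrary von Neumann algebras, and it is recorded in that form in \cite{CFRW10}: \textit{If $\cB_i\subseteq\cM_i$ is a maximal injective von Neumann subalgebra for $i=1,2$, is $\cB_1\ot\cB_2$ maximal injective in $\cM_1\ot\cM_2$?}
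\vskip 0.04in
\noindent The known partial answers are positive. L. Ge and R. Kadison \cite{GK96} treated the case where $\cB_2=\cM_2$ is an injective factor. \c{S}. Str\u{a}til\u{a} and L. Zsid\'o \cite[Theorem 6.7]{SZ99} allowed $\cB_2=\cM_2$ to be any injective algebra, provided that $\cM_1$ has separable predual. J. Fang \cite[Theorem 4.1]{Fa07} treated the case where $\cM_2$ has separable predual and $\cB_2$ has atomic center. Generator and radial masas were handled in \cite{Sh06,CFRW10}, and the recent preprint \cite{TP26} gives a positive answer for II$_1$ factors with separable predual. The theorem of Str\u{a}til\u{a} and Zsid\'o reduces to the case of abelian $\cM_2$, where it is proved with direct integrals. After Lemma 2.4 in \cite{Fa07}, Fang asked about this basic case: \textit{If $\cB\subseteq\cM$ is maximal injective and $\cA$ is abelian, is $\cB\ot\cA$ maximal injective in $\cM\ot\cA$ without any separability assumption?} (He phrased the question in terms of the commutants.)
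\vskip 0.04in
\noindent We answer both questions in the negative. We construct a II$_\infty$ factor $\cM$ and a maximal injective subalgebra $\cB\subseteq\cM$, which is an irreducible subfactor, such that $\cB\ot L^\infty[0,1]$ is not maximal injective in $\cM\ot L^\infty[0,1]$ (see Theorem \ref{main}). This one inclusion is a counterexample against every $\cB_2\subseteq\cM_2$ for which the center of $\cB_2$ is not atomic, such as the generator masa of $L(\mathbb F_2)$. Hence Fang's atomicity condition is necessary as well as sufficient (Corollary \ref{atomic}). The construction uses no axioms beyond ZFC. By \cite{SZ99} the predual of $\cM$ has to be non-separable; we do not know whether $\cM$ can be countably decomposable. Non-separability alone is not responsible for the failure: Proposition \ref{finite} extends the result of \cite{TP26} to all II$_1$ factors.
\vskip 0.04in
\noindent The obstruction behind the example resembles an argument in \cite{CD18}. There one picks the $n$-th term of a sequence in the $n$-th tail of $\cR=\bigotimes M_2(\mathbb C)$, and obtains a central sequence that a smaller algebra cannot absorb. We instead spread such a sequence over a partition of $[0,1]$. This shows that evaluation at a random point of $[0,1]$ has no deterministic equivariant substitute (Lemma \ref{tail}). We then build a group action for which a proper amenable quotient exists when a random point is available, but would otherwise produce such a substitute. Several ideas are borrowed. Passing to commutants and restricting conditional expectations to relative commutants is the method of \cite{Fa07}. Obtaining minimal ambient injective algebras from minimal amenable actions follows Y. Suzuki \cite{Su20}. The use of invariant measures on a boundary is as in R. Boutonnet and A. Carderi \cite{BC15}. Finally, Proposition \ref{pad} uses the classical one-time pad.

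\section{Proof of the Main Result}

\noindent{\large\bf Injective crossed products}. Groups are discrete and may be uncountable. Subalgebras are unital, and conditional expectations are not assumed to be normal unless we say so. Injectivity passes to commutants, direct sums and summands, tensor products, algebras generated by increasing nets, and crossed products by amenable groups (see \cite[Chapter XV]{Ta03}). In particular, for $\cB\subseteq\cM\subseteq B(H)$, the algebra $\cB$ is maximal injective in $\cM$ if and only if $\cB'$ is minimal among the injective von Neumann algebras containing $\cM'$. We also need the following result of C. Anantharaman-Delaroche, which involves no countability assumptions.

\begin{thm}[\cite{AD79,AD87}]\label{AD}
Let a group $\Gamma$ act on an injective von Neumann algebra $\cP$, and let $\cY$ be a $\Gamma$-invariant von Neumann subalgebra of the center of $\cP$. If $\cY\rtimes\Gamma$ is injective, then so is $\cP\rtimes\Gamma$.
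\end{thm}

\noindent Indeed, by \cite{AD79} the crossed product of an injective algebra by a discrete group is injective exactly when the action is amenable. By \cite[Th\'eor\`eme 3.3]{AD87}, amenability is witnessed by a net of finitely supported center-valued functions of positive type, and such a net for $\cY$ also serves for $\cP$.
\vskip 0.04in
\noindent Throughout, $\cA=L^\infty[0,1]$, and all groups act trivially on $\cA$. For an abelian von Neumann algebra $\cD$ we write $\cS(\cD)$ for its group of symmetries, that is, of self-adjoint unitaries. For $u\in\cS(\cD)$ and $\varepsilon=\pm1$ we put $[u=\varepsilon]=(1+\varepsilon u)/2$.
\vskip 0.04in
\noindent Let $\cW=L^\infty(\{\pm1\}^{\mathbb N})$, with Haar measure, be the diagonal subalgebra of $\cR=\bigotimes_{n\geq1}M_2(\mathbb C)$. Let $r_n\in\cW$ be the $n$-th coordinate function. It commutes with the first $n-1$ tensor factors, so $(r_n)_n$ is a central sequence. Denote by $k_n$ the automorphism of $\cW$ which changes the $n$-th sign, and by $k_\infty$ the one which changes all signs. They generate a countable abelian group $K$. The $k_n$ with $n<\infty$ already act ergodically, by the zero-one law. The group $K$ also acts on
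\[
V=\cS(\cW\ot\cA).
\]

\begin{lem}\label{tail}
There is no $K$-equivariant group homomorphism $\chi:V\to\cS(\cW)$ with $\chi(-1)=-1$.
\end{lem}

\begin{proof}
Suppose that $\chi$ exists. The elements of $\cS(\cA)$ are fixed by $K$, so $\chi$ maps them to $\pm1$. If $e',e''\in\cA$ are orthogonal projections with sum $e$, then $1-2e=(1-2e')(1-2e'')$. So by repeated bisection we find projections $1=e_0\geq e_1\geq\cdots$ in $\cA$ such that $e_n$ has measure $2^{-n}$ and $\chi(1-2e_n)=-1$. The projections $d_n=e_{n-1}-e_n$ add up to $1$ and satisfy $\chi(1-2d_n)=1$. Put
\[
v=\sum_{n\geq1}r_n\otimes d_n\in V.
\]
For $n<\infty$ we have $k_n(v)=(1-2d_n)v$, so $k_n(\chi(v))=\chi(v)$. Hence $\chi(v)$ is a scalar. On the other hand $k_\infty(v)=-v$, so $k_\infty(\chi(v))=-\chi(v)$. This is a contradiction.
\end{proof}

\begin{remark}
On any countable $K$-invariant subgroup of $V$, evaluation at almost every $t\in[0,1]$ is an equivariant homomorphism. So the lemma needs uncountably many elements of $V$. This is what makes our example non-separable.
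\end{remark}

\noindent Let $\cC$ be a von Neumann subalgebra of an abelian von Neumann algebra. We say that $\cC$ \emph{separates} a pair of projections $(p,q)$ of the larger algebra if there is a projection $e\in\cC$ with $p\leq e\leq1-q$. Write $s_\cC(p)$ for the smallest projection of $\cC$ above $p$. Then $\cC$ separates $(p,q)$ if and only if $s_\cC(p)q=0$, and this holds if and only if $s_\cC(p)s_\cC(q)=0$.
\vskip 0.04in
\noindent A \emph{system} is a triple $(\Gamma,\cD,\cY)$ of the following kind. The algebra $\cD$ is an abelian von Neumann algebra admitting a faithful normal state. The group $\Gamma$ acts on it with $\cD^\Gamma=\mathbb C$; no invariant state is required. The algebra $\cY$ is a $\Gamma$-invariant von Neumann algebra such that
\[
1\otimes\cA\subseteq\cY\subseteq\cD\ot\cA\qquad\text{and}\qquad\cY\rtimes\Gamma\text{ is injective}.
\]
One may think of $\cY$ as an amenable quotient of the action which depends on a random point of $[0,1]$. We identify $\cD$ with $\cD\otimes1$, and denote by $I(\cD,\cY)$ the set of pairs of projections of $\cD$ that are separated by $\cY$.
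\vskip 0.04in
\noindent A system $(\tG,\tD,\tY)$ is an \emph{extension} of $(\Gamma,\cD,\cY)$ if
\begin{enumerate}
\item[a)] $\tG=G\rtimes\Gamma$ for some group $G$, the algebra $\cD$ is $\Gamma$-equivariantly included in $\tD$, and $\tD^G=\cD$;
\item[b)] $\cY\subseteq\tY$, and there is a $\Gamma$-equivariant faithful normal conditional expectation $E:\tD\to\cD$ with $(E\otimes\id)(\tY)=\cY$.
\end{enumerate}
Suppose that $\tY\subseteq\tD\ot\cA$ is $\tG$-invariant and that a) and b) hold. To see that we have an extension, it is then enough to check that $\tY\rtimes G$ is injective. Indeed, a) gives $\tD^{\tG}=\mathbb C$. Moreover $\cY$ is central in $\tY\rtimes G$, so Theorem \ref{AD} applies to $\tY\rtimes\tG=(\tY\rtimes G)\rtimes\Gamma$.
\vskip 0.04in
\noindent We construct two kinds of extensions. In the first, $\cD$ is encoded so that $\tY$ learns nothing new about it, while any invariant subalgebra of $\tD$ which separates as much as $\tY$ does can recover all of it.

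\begin{prop}\label{pad}
Every system $(\Gamma,\cD,\cY)$ has an extension $(\tG,\tD,\tY)$ with the following property. If a $\tG$-invariant von Neumann subalgebra $\cC\subseteq\tD$ separates every pair in $I(\tD,\tY)$, then $\cD\subseteq\cC$.
\end{prop}

\begin{proof}
Consider the abelian group $U=\bigoplus_{f\in\cS(\cD)}V$. Let $w_{f,v}\in L(U)$ be the canonical unitary of the element $v\in V$ placed in the coordinate $f$. Thus $w_{f,v}$ is a symmetry and $w_{f,v}w_{f,v'}=w_{f,vv'}$. (Note that $w_{f,-1}$ has trace zero.) Put
\[
\tD=\cD\ot\cW\ot L(U),
\]
and let $E:\tD\to\cD$ be given by the traces of $\cW$ and $L(U)$. Three groups act on $\tD$.
\begin{itemize}
\item The group $\Gamma$ acts as given on $\cD$, trivially on $\cW$, and by $\gamma(w_{f,v})=w_{\gamma(f),v}$.
\item The group $K$ acts trivially on $\cD$, as given on $\cW$, and by $k(w_{f,v})=w_{f,k(v)}$.
\item The dual group $T$ of $U$, regarded as a discrete group, acts trivially on $\cD\ot\cW$ and by the dual action on $L(U)$. It sends each $w_{f,v}$ to $\pm w_{f,v}$.
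\end{itemize}
Together they give an action of $\tG=T\rtimes(K\times\Gamma)=G\rtimes\Gamma$, where $G=T\rtimes K$. Since $\tD^T=\cD\ot\cW$, we have
\begin{equation}\label{fixed}
\tD^G=\cD\qquad\text{and}\qquad\tD^{T\rtimes\Gamma}=\cW.
\end{equation}
Let $\tY\subseteq\tD\ot\cA$ be generated by $\cY$, $\cW$ and the elements
\[
fw_{f,-1}\quad\text{and}\quad[v=1]\,w_{f,v}\qquad(f\in\cS(\cD),\ v\in V).
\]
Here $[v=1]$ is a projection in $\cW\ot\cA\subseteq\cY\vee\cW$. The algebra $\tY$ is $\tG$-invariant, and $\tY\rtimes G$ is injective because $G$ is solvable.
\vskip 0.04in
\noindent The map $E$ is $\Gamma$-equivariant. To finish checking b), note that $\tY$ is the weakly closed linear span of the products
\[
x=y\cdot\prod_{f\in S}fw_{f,-1}\cdot\prod_{j=1}^m[v_j=1]\,w_{f_j,v_j},
\]
where $y\in\cY\vee\cW=\cY\ot\cW$ and $S\subseteq\cS(\cD)$ is finite. If $S$ is empty, then the trace of $L(U)$ sends $x$ into $\cY\ot\cW$, so $(E\otimes\id)(x)\in\cY$. If $f\in S$, then the trace of $L(U)$ sends $x$ to zero unless $\prod_{j:f_j=f}v_j=-1$. In that case $\prod_j[v_j=1]=0$, so $x=0$. Hence $(E\otimes\id)(\tY)=\cY$, and we have an extension.
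\vskip 0.04in
\noindent Now let $\cC$ be as in the statement. The projection $e=[fw_{f,-1}=1]$ lies in $\tD\cap\tY$, so $(e,1-e)\in I(\tD,\tY)$. Therefore
\begin{equation}\label{cipher}
fw_{f,-1}\in\cC\qquad\text{for all }f\in\cS(\cD).
\end{equation}
For $u\in\cS(\tD)$ put $r(u)=1-s_\cC([u=1])\,s_\cC([u=-1])$. This is the largest projection $r\in\cC$ such that $ru\in\cC$. Consequently
\begin{equation}\label{rrules}
r(-u)=r(u),\qquad r(u)r(u')\leq r(uu'),\qquad r(g(u))=g(r(u))\quad(g\in\tG).
\end{equation}
We claim that
\begin{equation}\label{either}
r(w_{f,v})\vee r(w_{f',-v})=1\qquad\text{for all }f,f'\in\cS(\cD)\text{ and }v\in V.
\end{equation}
Write $a=w_{f,v}$, $b=w_{f',-v}$ and $p_{\varepsilon,\delta}=[a=\varepsilon][b=\delta]$. The projection
\[
[v=1][a=\varepsilon]+[v=-1][b=\delta]
\]
belongs to $\tY$, dominates $p_{\varepsilon,\delta}$, and is orthogonal to $p_{-\varepsilon,-\delta}$. So $\cC$ also separates these two projections. Thus $e_{\varepsilon,\delta}=s_\cC(p_{\varepsilon,\delta})$ satisfies $e_{++}e_{--}=e_{+-}e_{-+}=0$. It follows that
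\begin{align*}
s_\cC([a=1])\,s_\cC([b=1])&=(e_{++}\vee e_{+-})(e_{++}\vee e_{-+})=e_{++},\\
s_\cC([a=-1])\,s_\cC([b=-1])&=(e_{--}\vee e_{-+})(e_{--}\vee e_{+-})=e_{--}.
\end{align*}
Multiplying these equalities gives $(1-r(a))(1-r(b))=0$, which is (\ref{either}).
\vskip 0.04in
\noindent For $v\in V$ define $\rho(v)=\bigwedge_{f\in\cS(\cD)}r(w_{f,v})$. By (\ref{rrules}) this projection is fixed by $T$ and by $\Gamma$, so it lies in $\cW$ by (\ref{fixed}). Relations (\ref{rrules}) and (\ref{either}) give
\begin{equation}\label{rho}
\rho(v)\vee\rho(-v)=1,\qquad\rho(v)\rho(v')\leq\rho(vv'),\qquad\rho(k(v))=k(\rho(v))\quad(k\in K).
\end{equation}
In particular $\rho(-1)$ is $K$-invariant, so it equals $0$ or $1$.
\vskip 0.04in
\noindent Suppose that $\rho(-1)=0$. Then $\rho(v)\rho(-v)=0$, and hence $\rho(-v)=1-\rho(v)$. The symmetry $\chi(v)=2\rho(v)-1$ therefore satisfies $[\chi(v)=\varepsilon]=\rho(\varepsilon v)$. By (\ref{rho}),
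\[
[\chi(v)=\varepsilon]\,[\chi(v')=\delta]\leq[\chi(vv')=\varepsilon\delta]\qquad(\varepsilon,\delta=\pm1).
\]
So $\chi:V\to\cS(\cW)$ is a $K$-equivariant homomorphism with $\chi(-1)=-1$, contrary to Lemma \ref{tail}. Thus $\rho(-1)=1$, which means that $w_{f,-1}\in\cC$ for all $f$. Now (\ref{cipher}) gives $\cS(\cD)\subseteq\cC$, and so $\cD\subseteq\cC$.
\end{proof}

\noindent The second extension adds free groups, which force the range of any equivariant conditional expectation to separate the pairs that $\cY$ separates.

\begin{prop}\label{test}
Every system $(\Gamma,\cD,\cY)$ has an extension $(\tG,\tD,\tY)$ with the following property. Suppose that the action of $\tG$ extends to an abelian von Neumann algebra $\cE\supseteq\tD$ which has a $\tG$-equivariant faithful normal conditional expectation onto $\tD$. If a von Neumann subalgebra $\cC\subseteq\cE$ is the range of a $\tG$-equivariant conditional expectation $\Phi:\cE\to\cC$, then $\cC$ separates every pair in $I(\cD,\cY)$.
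\end{prop}

\begin{proof}
Put $I=I(\cD,\cY)$, which is a $\Gamma$-set. Let $F$ be the free group on two generators $a,b$, and fix a probability measure $\mu$ on $F$ with full support. Consider
\[
\cD\ot\overline{\bigotimes_{i\in I}}\,(\ell^\infty(F),\mu),
\]
with the conditional expectation $E$ onto $\cD$ given by the product state. For $h\in\ell^\infty(F)$, write $h^{(i)}$ for its copy in the $i$-th tensor factor. The group $G=\bigoplus_IF$ acts by left translations on the tensor factors. These are normal automorphisms, since each element of $G$ affects only finitely many factors. The group $\Gamma$ acts as given on $\cD$ and by $\gamma(h^{(i)})=h^{(\gamma i)}$. We obtain an action of $\tG=G\rtimes\Gamma$, and $E$ is $\Gamma$-equivariant. An element fixed by $G$ is unchanged when finitely many coordinates are integrated out, so it is fixed by $E$. Thus the fixed point algebra of $G$ is $\cD$.
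\vskip 0.04in
\noindent Regard $\ell^\infty(F/\langle a\rangle)$ and $\ell^\infty(F/\langle b\rangle)$ as subalgebras of $\ell^\infty(F)$. Let $\tD$ be generated by $\cD$ and, for all $i=(p,q)\in I$, by
\[
p\,\ell^\infty(F/\langle a\rangle)^{(i)},\qquad q\,\ell^\infty(F/\langle b\rangle)^{(i)},\qquad(1-p-q)\,\ell^\infty(F)^{(i)}.
\]
For $i=(p,q)$ put $e_i=s_\cY(p)$, so that $p\leq e_i\leq1-q$ and $\gamma(e_i)=e_{\gamma i}$. Let $\tY$ be generated by $\cY$ and, for all $i\in I$, by
\[
e_i\,\ell^\infty(F/\langle a\rangle)^{(i)},\qquad(1-e_i)\,\ell^\infty(F/\langle b\rangle)^{(i)}.
\]
Both algebras are $\tG$-invariant. Since $e_i=p+e_i(1-p-q)$ and $1-e_i=q+(1-e_i)(1-p-q)$, we have $\tY\subseteq\tD\ot\cA$. Condition a) holds. Condition b) holds because $\tY$ is contained in the tensor product of $\cY$ with the algebras $\ell^\infty(F)^{(i)}$.
\vskip 0.04in
\noindent For a finite set $J\subseteq I$, let $\cY_J$ be generated by $\cY$ and the generators of $\tY$ with $i\in J$. Let $e$ be an atom of the finite algebra generated by $\{e_i:i\in J\}$. Then $e$ is central in $\cY_J\rtimes F^J$, and
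\[
(\cY_J\rtimes F^J)e\ \cong\ \cY e\ot\overline{\bigotimes_{i\in J}}\,\big(\ell^\infty(F/H_i)\rtimes F\big),
\]
where each $H_i$ is $\langle a\rangle$ or $\langle b\rangle$. This algebra is injective, because $\ell^\infty(F/H)\rtimes F\cong L(H)\ot B(\ell^2(F/H))$. The algebras $\cY_J\rtimes F^J$ form an increasing net which generates $\tY\rtimes G$. So $\tY\rtimes G$ is injective, and we have an extension.
\vskip 0.04in
\noindent Now let $\cE$, $\cC$ and $\Phi$ be as in the statement. Fix $i=(p,q)\in I$ and identify $F$ with the $i$-th summand of $G$. Let $\partial F$ be the space of infinite reduced words. For $h\in C(\partial F)$ define $h_a(g)=h(ga^\infty)$ and $h_b(g)=h(gb^\infty)$. These functions lie in $\ell^\infty(F/\langle a\rangle)$ and $\ell^\infty(F/\langle b\rangle)$, respectively. Hence
\[
\beta(h)=\Phi\big((1-q)h_a^{(i)}+qh_b^{(i)}\big)
\]
defines an $F$-equivariant unital positive map $\beta:C(\partial F)\to\cC$. Extend it normally to $C(\partial F)^{**}$, and so to the bounded Borel functions on $\partial F$. The extension is still equivariant and takes values in $\cC$. Let $Z\subseteq\partial F$ be the union of the orbits of $a^{\infty}$ and $a^{-\infty}$. It is countable and does not contain $b^{\pm\infty}$. The positive contraction $z=\beta(1_Z)\in\cC$ is $F$-invariant.
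\vskip 0.04in
\noindent The projection $p_0=p\,1_{\langle a\rangle}^{(i)}\in\tD$ is fixed by $a$, and inspection of the generators shows that $a$ acts trivially on $\tD p_0$. Choose a normal positive functional on $\tD$ with support $p_0$, and compose it with the equivariant faithful normal expectation $\cE\to\tD$. We obtain an $a$-invariant normal positive functional $\psi$ on $\cE$ with support $p_0$. Then $\psi\circ\beta$ is a finite $a$-invariant measure on $\partial F$. By the north-south dynamics of $a$, it is carried by $\{a^{\pm\infty}\}\subseteq Z$. Therefore $\psi(1-z)=0$, that is, $zp_0=p_0$. The $F$-translates of $p_0$ have supremum $p$, so $zp=p$.
\vskip 0.04in
\noindent The same argument applies to $b$ and $q_0=q\,1_{\langle b\rangle}^{(i)}$. This time the measure is carried by $\{b^{\pm\infty}\}$, which misses $Z$. So $zq_0=0$, and hence $zq=0$. Thus the support projection of $z$ separates $(p,q)$.
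\end{proof}

\noindent Alternating the two extensions produces the example.

\begin{thm}\label{main}
There are a II$_\infty$ factor $\cM$ and an irreducible subfactor $\cB\subseteq\cM$ such that $\cB$ is a maximal injective von Neumann subalgebra of $\cM$, but $\cB\ot L^\infty[0,1]$ is not maximal injective in $\cM\ot L^\infty[0,1]$.
\end{thm}

\begin{proof}
Start with the system $(\Gamma_0,\cD_0,\cY_0)$ in which $\Gamma_0=\mathbb Z/2\mathbb Z$ acts on $\cD_0=\mathbb C^2$ by the flip and $\cY_0=1\otimes\cA$. For $n\geq1$ let $(\Gamma_n,\cD_n,\cY_n)$ be an extension of the preceding system, given by Proposition \ref{pad} if $n$ is odd and by Proposition \ref{test} if $n$ is even. Write $\Gamma_n=G_n\rtimes\Gamma_{n-1}$ and put $\Gamma=\bigcup_n\Gamma_n$.
\vskip 0.04in
\noindent Composing a faithful state on $\cD_0$ with the expectations from b) gives a state on $\bigcup_n\cD_n$. Let $\cD$ be the von Neumann algebra generated in its GNS representation. There are faithful normal conditional expectations $E_n:\cD\to\cD_n$, and $E_n(x)\to x$ strongly for all $x\in\cD$. Each $\gamma\in\Gamma_n$ acts on $\bigcup_m\cD_m$, commutes there with $E_n$, and is normal on $\cD_n$. It therefore extends to an automorphism of $\cD$. So $\Gamma$ acts on $\cD$, and $E_n$ is $\Gamma_n$-equivariant. Moreover,
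\begin{equation}\label{tailfix}
\cD_n=\{x\in\cD:\ x\text{ is fixed by }G_m\text{ for all }m>n\}.
\end{equation}
Indeed, the inclusion ``$\subseteq$'' follows from a). Conversely, if $x$ belongs to the right hand side and $m>n$, then $E_m(x)\in\cD_m$ is fixed by $G_m,\dots,G_{n+1}$. Repeated use of a) gives $E_m(x)\in\cD_n$, and so $x\in\cD_n$. Taking $n=0$ in (\ref{tailfix}), we see that $\cD^\Gamma=\mathbb C$.
\vskip 0.04in
\noindent Let $\cY\subseteq\cD\ot\cA$ be generated by the $\cY_n$. It is $\Gamma$-invariant. The algebra $\cY\rtimes\Gamma$ is generated by the increasing sequence $\cY_n\rtimes\Gamma_n$, so it is injective. By b) we have $(E_0\otimes\id)(\cY)=1\otimes\cA$, and hence
\begin{equation}\label{proper}
\cY\neq\cD\ot\cA.
\end{equation}
\vskip 0.04in
\noindent We claim that a von Neumann subalgebra $\cC\subseteq\cD$ which is the range of a $\Gamma$-equivariant conditional expectation must equal $\cD$. Such an algebra is $\Gamma$-invariant. Fix an odd $n$ and a pair $(p,q)\in I(\cD_n,\cY_n)$. Proposition \ref{test}, applied to the $(n+1)$-st extension with $\cE=\cD$, shows that $s_\cC(p)q=0$. For $m>n$ the group $G_m$ fixes $p$ and preserves $\cC$, so it fixes $s_\cC(p)$. By (\ref{tailfix}) we get $s_\cC(p)\in\cC\cap\cD_n$. Thus the $\Gamma_n$-invariant algebra $\cC\cap\cD_n$ separates every pair in $I(\cD_n,\cY_n)$, and Proposition \ref{pad} gives $\cD_{n-1}\subseteq\cC$. As $n$ is an arbitrary odd number, the claim follows.
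\vskip 0.04in
\noindent Let $\sigma$ be the Bernoulli action of the infinite group $\Gamma$ on the injective II$_1$ factor $\cQ=\overline{\bigotimes}_\Gamma(M_2(\mathbb C),\mathrm{tr})$. This action is outer. Indeed, trace zero unitaries $u_n$ placed in distinct tensor factors form a central sequence, and $\sigma_g(u_n)\perp u_n$ for $g\neq e$. Using the diagonal actions, define
\[
\cN=\cQ\rtimes\Gamma,\qquad\cP=(\cQ\ot\cD)\rtimes\Gamma,\qquad\cL=(\cQ\ot\cY)\rtimes\Gamma.
\]
Then $\cN\subseteq\cP$, and $\cN$ is a II$_1$ factor. By (\ref{proper}) we have
\begin{equation}\label{between}
\cN\ot\cA\subseteq\cL\subsetneq\cP\ot\cA.
\end{equation}
Theorem \ref{AD} shows that $\cL$ and $\cP\ot\cA=(\cQ\ot\cD\ot\cA)\rtimes\Gamma$ are injective. Hence $\cP$ is injective as well.
\vskip 0.04in
\noindent If $x\in\cQ'\cap\cP$, then its Fourier coefficients $x_g\in\cQ\ot\cD$ satisfy $yx_g=x_g\sigma_g(y)$ for all $y\in\cQ$. So do their slices in $\cQ$, and outerness gives $x_g=0$ for $g\neq e$. Therefore
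\[
\cQ'\cap\cP=\cD\qquad\text{and}\qquad\cN'\cap\cP=\cD^\Gamma=\mathbb C.
\]
Now let $\cP_0$ be an injective von Neumann algebra with $\cN\subseteq\cP_0\subseteq\cP$, and let $\Phi:\cP\to\cP_0$ be a conditional expectation. Since $\Phi$ is $\cQ$-bimodular, it maps $\cD$ onto $\cQ'\cap\cP_0=\cD\cap\cP_0$. Since $\cP_0$ contains the unitaries implementing the action, $\Phi|_\cD$ is $\Gamma$-equivariant. By the claim, $\cD\subseteq\cP_0$, and so $\cP_0=\cP$. Thus $\cP$ is minimal among the injective von Neumann algebras containing $\cN$.
\vskip 0.04in
\noindent Finally, represent $\cP$ faithfully and normally on a Hilbert space, with infinite multiplicity, and put $\cM=\cN'$ and $\cB=\cP'$. Then $\cM$ is a II$_\infty$ factor, $\cB$ is maximal injective in $\cM$, and $\cB'\cap\cM=\cP\cap\cN'=\mathbb C$. Let $\cA$ act on $L^2[0,1]$, so that $\cA'=\cA$. Taking commutants in (\ref{between}) gives
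\[
\cB\ot\cA\subsetneq\cL'\subseteq\cM\ot\cA,
\]
and $\cL'$ is injective.
\end{proof}

\noindent Together with Fang's theorem, this identifies the separable inclusions for which the tensor product question always has a positive answer.

\begin{cor}\label{atomic}
Let $\cB\subseteq\cM$ be as in Theorem \ref{main}, and let $\cB_2\subseteq\cM_2$ be maximal injective. If the center of $\cB_2$ is not atomic, then $\cB\ot\cB_2$ is not maximal injective in $\cM\ot\cM_2$. Consequently, when $\cM_2$ has separable predual, the following are equivalent:
\begin{enumerate}
\item[i)] $\cB_1\ot\cB_2$ is maximal injective in $\cM_1\ot\cM_2$ for every maximal injective inclusion $\cB_1\subseteq\cM_1$;
\item[ii)] the center of $\cB_2$ is atomic.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a nonzero central projection $z\in\cB_2$ such that the center of $\cB_2z$ is diffuse and countably decomposable, and embed $\cA$ in this center unitally and normally. By Theorem \ref{main} there is an injective algebra $\cP$ with $\cB\ot\cA\subsetneq\cP\subseteq\cM\ot\cA$. It commutes with the injective algebra $\cQ=1\otimes\cB_2z$. A conditional expectation onto $\cP'$ is $\cQ$-bimodular, so it maps $\cQ'$ onto $\cP'\cap\cQ'$. Hence $\cP'\cap\cQ'$ is injective, and so is its commutant $\cP\vee\cQ$. Since $(\cM\ot\cA)\cap(\cB\ot\cB_2z)=\cB\ot\cA$, the injective algebra
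\[
(\cP\vee\cQ)\oplus\big(\cB\ot\cB_2(1-z)\big)\subseteq\cM\ot\cM_2
\]
properly contains $\cB\ot\cB_2$. This proves the first assertion, and with it i)$\Rightarrow$ii). The implication ii)$\Rightarrow$i) is \cite[Theorem 4.1]{Fa07}.
\end{proof}

\noindent In particular, the question has a negative answer for a II$_\infty$ factor tensored with a II$_1$ factor. For two II$_1$ factors with separable predual, a positive answer is the main theorem of \cite{TP26}. We close by removing separability from that statement. This is the only place where \cite{TP26} is used.

\begin{prop}\label{finite}
If $\cB_1\subseteq\cM_1$ and $\cB_2\subseteq\cM_2$ are maximal injective subalgebras of arbitrary II$_1$ factors, then $\cB_1\ot\cB_2$ is maximal injective in $\cM_1\ot\cM_2$.
\end{prop}

\begin{proof}
Let $\cB$ be maximal injective in a II$_1$ factor $(\cM,\tau)$. We first show that every countable subset of $\cM$ lies in a separable subfactor $\cN$ in which $\cB\cap\cN$ is maximal injective. Recall that a von Neumann subalgebra of $\cM$ is injective if and only if it lies in the centralizer of a state $\phi$ on $B(L^2\cM)$ extending $\tau$ \cite{Co76}. In particular, von Neumann subalgebras of injective subalgebras of $\cM$ are injective. For any state $\phi$ extending $\tau$ we have
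\begin{equation}\label{lip}
|\phi(xT-Tx)|\leq2\|T\|\,\|x\|_2\qquad(x\in\cM,\ T\in B(L^2\cM)).
\end{equation}
Call an open $\|\cdot\|_2$-ball $O$ in the unit ball $(\cM)_1$ \emph{good} if there is a finite set $F_O\subseteq\cB$ such that $W^*(F_O,y)$ is non-injective for all $y\in O$. Every $x\in(\cM)_1\setminus\cB$ lies in a good ball. Otherwise, for each finite $F\subseteq\cB$ and each $\delta>0$, there would be a state extending $\tau$ which centralizes $F$ and some $y$ with $\|x-y\|_2<\delta$. By (\ref{lip}), a weak$^*$ limit point of these states would centralize $W^*(\cB,x)$, contradicting maximality.
\vskip 0.04in
\noindent Choose inductively separable II$_1$ subfactors $\cN_1\subseteq\cN_2\subseteq\cdots$ and countable dense sets $X_n\subseteq(\cN_n)_1$. We require that $\cN_1$ contains the given set, and that $\cN_{n+1}$ contains $F_O$ for every good ball $O$ with rational radius and center in $X_n$. Let $\cN$ be the factor they generate. Every $x\in(\cN)_1\setminus\cB$ lies in one of these balls, so $W^*(\cB\cap\cN,x)$ is non-injective. Thus $\cB\cap\cN$ is maximal injective in $\cN$.
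\vskip 0.04in
\noindent Now let $\cP$ be injective with $\cB_1\ot\cB_2\subseteq\cP\subseteq\cM_1\ot\cM_2$, and let $x\in\cP$. By the above there are separable II$_1$ subfactors $\cQ_i\subseteq\cM_i$ such that $x\in\cQ_1\ot\cQ_2$ and $\cB_i\cap\cQ_i$ is maximal injective in $\cQ_i$. The algebra $\cP\cap(\cQ_1\ot\cQ_2)$ is injective and contains $(\cB_1\cap\cQ_1)\ot(\cB_2\cap\cQ_2)$. By \cite{TP26} these two algebras are equal, so $x\in\cB_1\ot\cB_2$.
\end{proof}

\end{document}
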